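\documentclass[leqno,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\W}{\mathscr{W}}
\newcommand{\V}{\mathbb{V}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\lb}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\op}[1]{\widehat{#1}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title[Algebra of Weyl curvature tensors]{The algebra of Weyl curvature tensors
seen from one sectional curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The quadratic term in the evolution of curvature under the Ricci flow makes the
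Weyl curvature tensors on an $n$-dimensional Euclidean vector space a commutative
nonassociative algebra. Fox proved that this algebra is exact and Killing metrized
for $n\geq 4$, and simple for $n>4$. A short proof is given, starting from the
definition of the product and using no results from representation theory. It
rests on the observation that, up to scale, the sectional curvature of a
coordinate plane is the only linear form on Weyl tensors invariant under the
signed permutations preserving that plane. A formula for this sectional curvature
of a square also shows that the Killing form is $(n-1)(2n-1)/16$ times the metric,
and recovers the description of the four-dimensional algebra by trace-free
symmetric $3\times 3$ matrices.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
Fix a Euclidean vector space $\V$ of dimension $n\geq 4$ with orthonormal basis
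$e_1,\dots,e_n$. The space $\W$ of \emph{Weyl curvature tensors} consists of the
$X\in\otimes^4\V^*$ satisfying
\begin{equation}\label{weyl}
X_{ijkl}=-X_{jikl}=-X_{ijlk},\qquad X_{ijkl}+X_{iklj}+X_{iljk}=0,\qquad X_{pijp}=0,
\end{equation}
where repeated indices are summed. It carries the metric
$\lb X,Y\ra=X_{ijkl}Y_{ijkl}$. Hamilton's evolution equation for the curvature
\cite[Theorem 7.1]{Hamilton} contains a quadratic term whose polarization,
normalized as in \cite{Fox}, is the commutative product
\begin{equation}\label{product}
\begin{aligned}
(X\ast Y)_{ijkl}&=B_{ijlk}-B_{ijkl}+B_{iljk}-B_{ikjl},\\
B_{ijkl}&=\tfrac12\left(X_{ipjq}Y_{kplq}+Y_{ipjq}X_{kplq}\right).
\end{aligned}
\end{equation}

For a commutative algebra $(\A,\ast)$ write $L(x)y=x\ast y$ and
$\tau(x,y)=\tr L(x)L(y)$. A symmetric bilinear form $b$ on $\A$ is
\emph{invariant} if $b(x\ast y,z)$ is symmetric in all three arguments. The
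algebra is \emph{exact} if $\tr L(x)=0$ for every $x$, and \emph{Killing metrized}
if its \emph{Killing form} $\tau$ is invariant and nondegenerate. It is
\emph{simple} if its product is nonzero and its only ideals are $0$ and $\A$.

The purpose of this note is to give an elementary proof of the following theorem.

\begin{theorem}[{Fox \cite[Theorem 1.3]{Fox}}]\label{main}
For $n\geq 4$, $(\W,\ast)$ is an exact, Killing metrized algebra. Furthermore:
\begin{enumerate}
\item $\tau=\kappa\lb\cdot,\cdot\ra$ for some $\kappa>0$.
\item $(\W,\ast)$ is simple when $n>4$.
\end{enumerate}
\end{theorem}

The proof uses only the short Sections \ref{generalsection}--\ref{planesection},
in which everything is proved directly.

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{algebralemma}, $\W$ is closed under $\ast$ and its metric is
invariant. Let $G=SO(n)$ if $n>4$, and $G=O(4)$ if $n=4$. The product and the
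metric are defined by contractions, so $G$ acts by isometric automorphisms. Hence
the linear form $\tr L$ is $G$-invariant, and the endomorphism $A$ defined by
$\tau(X,Y)=\lb AX,Y\ra$ commutes with $G$. Corollary \ref{scalarcorollary} gives
$\tr L=0$ and $A=\kappa\Id$. For the tensor $E$ of Lemma \ref{planelemma}, $L(E)$
is self-adjoint and nonzero, so $\kappa|E|^2=\tr L(E)^2>0$. In particular $\tau$
is invariant and nondegenerate.

If $n>4$, then $G$ is connected, so it preserves every ideal, by
Lemma \ref{ideallemma}. The orthogonal projection onto an ideal therefore commutes
with $G$. By Corollary \ref{scalarcorollary} it is a scalar, so the ideal is $0$
or $\W$.
\end{proof}

The plan of deducing the theorem from orthogonal symmetry, and simplicity from
connectedness, is that of \cite{Fox}. There it is carried out with three
substantial inputs: the irreducibility of $\W$ under $O(n)$ and $SO(n)$, taken
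from the representation theory of the classical groups \cite{Weyl}; an idempotent,
obtained from general formulas for products of curvature tensors built from
two-tensors; and an adaptation of Popov's theorem \cite[Theorem 5]{Popov}, proved
by decomposing the algebra into minimal ideals permuted by a simple Lie group.
Here the first two are replaced together by Lemma \ref{planelemma}, which amounts
to solving two linear equations in three unknowns. The third is replaced by a
one-line trace computation.

Several of the ingredients have precedents. Lemma \ref{algebralemma} is due to
Hamilton and Huisken \cite{Hamilton,Hamilton-four,Huisken}; see also
\cite{Bohm-Wilking}. Passing from a line of fixed vectors to
Corollary \ref{scalarcorollary} is the zonal function argument familiar from
spherical harmonics, and Lemma \ref{ideallemma} imitates the usual treatment of
ideals in semisimple Lie algebras. The tensor $E$ is a multiple of the Weyl tensor
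of $S^2\times S^{n-2}$ and appears in \cite{Doubrov-The,Fox}. Richard and Seshadri
\cite[Section 3]{Richard-Seshadri} identify a product of curvature operators by a
similar one-dimensionality argument for the splitting
$\mathbb R^2\oplus\mathbb R^{n-2}$, and products of diagonal Weyl tensors are
calculated in \cite[Section 2]{DGK}. Poljsak \cite{Poljsak} obtains an elementary
proof of the irreducibility of $\W$ from a finer decomposition of the space of
curvature operators, developed to compute the Hessian of $\lb X\ast X,X\ra$ at the
Weyl tensor of $\mathbb{CP}^2$.

The last two sections are not needed for Theorem \ref{main}. In
\cite[Remark 1.4]{Fox} the constant $\kappa$ is left undetermined for $n>4$, with
the suggestion that it be found by diagonalizing one multiplication endomorphism.
Section \ref{killingsection} does this.

\begin{theorem}\label{constant}
For every $n\geq 4$, $\kappa=\tfrac1{16}(n-1)(2n-1)$.
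\end{theorem}

When $n=4$ and $\V$ is oriented, $\W$ is the sum of the spaces $\W^{\pm}$ of
self-dual and anti-self-dual Weyl tensors. Each $X\in\W^\pm$ acts on the
three-dimensional space $\Lambda^2_\pm$ of self-dual or anti-self-dual two-forms
as a trace-free symmetric endomorphism $\op X$. Equip the space
$\Sym_0(\Lambda^2_\pm)$ of such endomorphisms with the product
$A\times A'=\tfrac12(AA'+A'A)-\tfrac13\tr(AA')\Id$ and the metric
$\tfrac49\tr(AA')$. Section \ref{foursection} gives a brief proof of the
four-dimensional companion of Theorem \ref{main}. The product formula underlying
it goes back to \cite{Hamilton-four}.

\begin{theorem}[{Fox \cite[Theorem 1.5]{Fox}}]\label{four}
Let $\V$ be oriented and of dimension $4$.
\begin{enumerate}
\item $X\mapsto 3\op X$ is an $SO(4)$-equivariant isometric algebra isomorphism
from $(\W^\pm,\ast)$ onto $(\Sym_0(\Lambda^2_\pm),\times)$.
\item The Killing form of $(\W^\pm,\ast)$ is $\tfrac{21}{16}\lb\cdot,\cdot\ra$.
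\item $(\W^\pm,\ast)$ is simple, and $X\ast X=0$ only for $X=0$.
\end{enumerate}
\end{theorem}

\section{Notation and conventions}
The second relation in \eqref{weyl} is the Bianchi identity. Together with the
first it implies $X_{ijkl}=X_{klij}$, and all traces of a Weyl tensor vanish. The
\emph{sectional curvatures} of $X$ are the numbers $X(u,v,v,u)$ for orthonormal
$u,v$. They determine $X$. Indeed, if they all vanish, polarizing in $u$ gives
$X(u,v,v,w)=0$ for all $u,v,w$. Then $X$ is totally antisymmetric, and the Bianchi
identity gives $X=0$.

Throughout, $G$ is $SO(n)$ if $n>4$ and $O(4)$ if $n=4$, and
\[
K(X)=X_{1221}.
\]
Because $G$ is transitive on orthonormal pairs, the sectional curvatures of $X$
are exactly the numbers $K(g\cdot X)$ with $g\in G$.

\section{A general result about commutative algebras}\label{generalsection}

\begin{lemma}\label{ideallemma}
Let $(\A,\ast)$ be a finite-dimensional real commutative algebra whose Killing
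form $\tau$ is invariant and positive definite. A connected Lie group acting on
$\A$ by automorphisms preserves every ideal.
\end{lemma}

\begin{proof}
Let $\I$ be an ideal. By invariance its $\tau$-orthogonal complement $\I^\perp$ is
an ideal, so $\I\ast\I^\perp\subset\I\cap\I^\perp=0$. For $x\in\I$ and
$y\in\I^\perp$ it follows that $L(x)L(y)=0=L(y)L(x)$. A derivation $D$ satisfies
$L(Dx)=DL(x)-L(x)D$, so
\[
\tau(Dx,y)=\tr\big(DL(x)L(y)\big)-\tr\big(DL(y)L(x)\big)=0 .
\]
Thus $D\I\subset\I$. The Lie algebra of the group acts by derivations, and its
exponentials generate the group.
\end{proof}

\section{The algebra structure on the space of Weyl curvature tensors}

\begin{lemma}\label{algebralemma}
The space $\W$ is closed under $\ast$, and $\lb\cdot,\cdot\ra$ is invariant.
\end{lemma}

\begin{proof}
For closure it suffices to take $Y=X$ in \eqref{product}. Then $X\ast X$ is
visibly antisymmetric in $k,l$, and it is antisymmetric in $i,j$ because
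$B_{ijkl}=B_{jilk}=B_{klij}$. In the cyclic sum over $j,k,l$, the first term of
\eqref{product} cancels the fourth and the second cancels the third. Next,
$B_{ikjj}=0$ because $X$ is trace-free. Antisymmetrizing in $j,q$ and using the
Bianchi identity gives
\[
2B_{ijjk}=X_{ipjq}(X_{jpkq}-X_{qpkj})=X_{ipjq}X_{kpjq}=B_{ijkj}.
\]
Hence $(X\ast X)_{ijkj}=2B_{ijjk}-B_{ijkj}-B_{ikjj}=0$.

For invariance, let $\op X$ be the endomorphism
$\alpha_{ij}\mapsto X_{ipqj}\alpha_{pq}$ of $\otimes^2\V^*$. It is symmetric and
commutes with the transposition $\sigma:\alpha_{ij}\mapsto\alpha_{ji}$. The
$(ij,kl)$ entry of $\op X\op Y+\op Y\op X$ is $2B_{ijkl}$, so, by the
antisymmetry of $Z\in\W$ and the Bianchi identity,
\begin{align*}
\lb X\ast Y,Z\ra&=-2B_{ijkl}(Z_{ijkl}+Z_{ikjl})=2B_{ijkl}(2Z_{iklj}-Z_{ilkj})\\
&=\tr\big((\op X\op Y+\op Y\op X)\op Z(2-\sigma)\big).
\end{align*}
This is symmetric in $X,Y,Z$ by the cyclicity of the trace.
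\end{proof}

Setting $(i,j,k,l)=(1,2,2,1)$ in \eqref{product} gives
\begin{equation}\label{square}
K(X\ast X)=\sum_{i,j}\left(X_{1i2j}^2+X_{1i1j}X_{2i2j}-2X_{1i2j}X_{1j2i}\right).
\end{equation}

\section{Action of signed permutations on Weyl curvature tensors}
\label{planesection}
Let $H$ be the finite group of signed permutation matrices in $G$ that preserve
the span of $e_1$ and $e_2$. The linear form $K$ is $H$-invariant.

\begin{lemma}\label{planelemma}
The $H$-fixed elements of $\W$ are the multiples of a single tensor $E$, which
satisfies $K(E)=1$ and $E\ast E\neq0$. Every $H$-invariant linear form on $\W$ is
a multiple of $K$.
\end{lemma}

\begin{proof}
Let $X\in\W$ be fixed by $H$, and consider a component $X_{ijkl}$ with $i\neq j$
and $k\neq l$. If $\{i,j\}\neq\{k,l\}$, some index $r$ occurs exactly once.
Reverse the sign of $e_r$ and, if $n>4$, also that of one $e_s$ with
$s\notin\{i,j,k,l\}$. This element of $H$ changes the sign of $X_{ijkl}$, so
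$X_{ijkl}=0$. Thus, with no summation,
\begin{equation}\label{diagonal}
X_{ijkl}=t_{ij}(\delta_{il}\delta_{jk}-\delta_{ik}\delta_{jl}),\qquad
t_{ij}=t_{ji},\qquad t_{ii}=0.
\end{equation}
Every permutation of the indices preserving $\{1,2\}$ is induced by an element of
$H$. So for $i\neq j$, $t_{ij}$ equals one of three numbers $a,b,c$, according as
two, one, or none of $i,j$ lie in $\{1,2\}$. Conversely, any such tensor is
$H$-fixed and satisfies the first two relations of \eqref{weyl}. It is trace-free
exactly when $\sum_jt_{ij}=0$ for every $i$, that is, when
\[
a+(n-2)b=0,\qquad 2b+(n-3)c=0.
\]
The solutions form a line. Let $E$ be the one with $a=1$. Then $K(E)=1$, and by
\eqref{square}, $K(E\ast E)=a^2+(n-2)b^2>0$.

The metric identifies $H$-invariant linear forms with $H$-fixed tensors, so these
forms also constitute a line, and $K$ is a nonzero element of it.
\end{proof}

\begin{corollary}\label{scalarcorollary}
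Every $G$-invariant linear form on $\W$ is zero. Every endomorphism of $\W$
commuting with $G$ is a scalar.
\end{corollary}

\begin{proof}
A $G$-invariant form $\phi$ equals $\lambda K$ for some $\lambda$. By
$G$-invariance, $\phi(X)=\lambda X_{1jj1}$ for each single $j=2,\dots,n$. Summing
over $j$ gives $(n-1)\phi(X)=0$.

If $A$ commutes with $G$, then $K\circ A$ is $H$-invariant, so $K\circ A=\lambda K$
for some $\lambda$. Hence $K(g\cdot(AX-\lambda X))=0$ for all $g\in G$. All the
sectional curvatures of $AX-\lambda X$ vanish, so $AX=\lambda X$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Calculation of the Killing form}\label{killingsection}

\begin{proof}[Proof of Theorem \ref{constant}]
Define $F\in\W$ by $\lb F,X\ra=K(X)$. By invariance,
$\lb L(F)X,X\ra=K(X\ast X)$. So the eigenvalues of $L(F)$ are found by
diagonalizing \eqref{square} and $|X|^2$ simultaneously.

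Put $m=n-2$ and let $p,q,r,s$ range over $3,\dots,n$. For $X\in\W$ set
\begin{gather*}
a=X_{1221},\qquad u_p=X_{122p},\qquad v_p=X_{211p},\\
S_{pq}=X_{1p1q},\qquad T_{pq}=X_{2p2q},\qquad C_{pq}=X_{1p2q},\\
U_{pqr}=X_{1pqr},\qquad U'_{pqr}=X_{2pqr},\qquad R_{pqrs}=X_{pqrs},
\end{gather*}
and let $C^+$ and $C^-$ be the symmetric and antisymmetric parts of $C$. The
Bianchi identity gives $X_{12pq}=2C^-_{pq}$, so these data determine $X$. The
relations \eqref{weyl} say precisely that $S$ and $T$ are symmetric, that $U$ and
$U'$ are antisymmetric in their last two indices and have zero cyclic sum, that
$R$ has the symmetries of a curvature tensor, and that
\[
\tr S=\tr T=a,\quad \tr C=0,\quad U_{ppq}=-u_q,\quad U'_{ppq}=-v_q,\quad
R_{rpqr}=S_{pq}+T_{pq}.
\]
Counting components, and using \eqref{square}, gives
\begin{align*}
|X|^2&=4a^2+8(|u|^2+|v|^2)+4(|S|^2+|T|^2)+8|C^+|^2+24|C^-|^2\\
&\qquad+4(|U|^2+|U'|^2)+|R|^2,\\
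K(X\ast X)&=a^2+|u|^2+|v|^2+\lb S,T\ra-|C^+|^2+3|C^-|^2 .
\end{align*}
Write $S=\frac am\Id+M+N$ and $T=\frac am\Id+M-N$, with $M$ and $N$ symmetric and
trace-free. Let a subscript $0$ denote the totally trace-free part. Then
$U_{pqr}=(U_0)_{pqr}-\frac1{m-1}(\delta_{pq}u_r-\delta_{pr}u_q)$, and likewise for
$U'$. The tensor $R$ has scalar curvature $2a$ and trace-free Ricci tensor $2M$,
and it splits orthogonally into scalar, Ricci, and Weyl parts
\cite[Section 1.G]{Besse}. Therefore
\[
|U|^2=|U_0|^2+\tfrac{2}{m-1}|u|^2,\qquad
|R|^2=|R_0|^2+\tfrac{16}{m-2}|M|^2+\tfrac{8}{m(m-1)}a^2 .
\]
When $m=2$, necessarily $M=0$, and the term containing it is omitted. The data
$a,u,v,M,N,C^\pm,U_0,U_0',R_0$ can be chosen independently, and both quadratic
forms are diagonal in them. With $d=\frac12(m-1)(m+2)$, their coefficients are as
follows.
\[
\renewcommand{\arraystretch}{1.5}
\begin{array}{c|c|c|c|c}
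&\text{dimension}&\text{in }|X|^2&\text{in }K(X\ast X)&\text{eigenvalue of }L(F)\\
\hline
a&1&\frac{4(m+1)}{m-1}&\frac{m+1}{m}&\frac{m-1}{4m}\\
u,v&2m&\frac{8m}{m-1}&1&\frac{m-1}{8m}\\
M&d&\frac{8m}{m-2}&1&\frac{m-2}{8m}\\
N,C^+&2d&8&-1&-\frac18\\
C^-&\frac{m(m-1)}2&24&3&\frac18
\end{array}
\]
The components $U_0,U'_0,R_0$ contribute the eigenvalue $0$. When $m=2$ the third
row is absent, but its eigenvalue is then $0$, so in all cases
\begin{align*}
64\tr L(F)^2&=\tfrac{4(m-1)^2}{m^2}+\tfrac{2(m-1)^2}{m}+\tfrac{d(m-2)^2}{m^2}
+2d+\tfrac{m(m-1)}2\\
&=(m-1)(2m+3).
\end{align*}
Since $\lb F,X\ra=a$, the first row shows $|F|^2=\frac{m-1}{4(m+1)}$. By
Theorem \ref{main},
\[
\kappa=\frac{\tr L(F)^2}{|F|^2}=\frac{(m+1)(2m+3)}{16}=\frac{(n-1)(2n-1)}{16}.
\qedhere
\]
\end{proof}

\section{The subalgebras of self-dual and anti-self-dual Weyl tensors when
\texorpdfstring{$n=4$}{n=4}}\label{foursection}
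Two classical facts about an oriented four-dimensional $\V$ are used; see
\cite[Section 1.H]{Besse}. First, the map
$SO(4)\to SO(\Lambda^2_+)\times SO(\Lambda^2_-)$ is onto. Second, restricting
$\op X$ to two-forms identifies $\W$ equivariantly with
$\Sym_0(\Lambda^2_+)\oplus\Sym_0(\Lambda^2_-)$, the two summands corresponding to
the orthogonal subspaces $\W^+$ and $\W^-$.

\begin{proof}[Proof of Theorem \ref{four}]
The subspace $\W^\pm$ is the fixed space of the rotations acting trivially on
$\Lambda^2_\pm$, so it is a subalgebra. Invariance of the metric then gives
$\W^+\ast\W^-=0$. Thus the Killing form of $\W^\pm$ is the restriction of that of
$\W$, and (2) is the case $n=4$ of Theorem \ref{constant}. Reversing the
orientation exchanges $\W^+$ and $\W^-$, so it remains to treat $\W^+$.

Given $X\in\W^+$, choose an oriented orthonormal basis such that
$\op X=\diag(\lambda_1,\lambda_2,\lambda_3)$ with respect to
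\[
\omega_1=e_1\wedge e_2+e_3\wedge e_4,\quad
\omega_2=e_1\wedge e_3+e_4\wedge e_2,\quad
\omega_3=e_1\wedge e_4+e_2\wedge e_3 .
\]
Here $(e_1\wedge e_2)_{12}=1$ and $\lambda_1+\lambda_2+\lambda_3=0$. Then
$X=-\frac12\sum_b\lambda_b\,\omega_b\otimes\omega_b$, so $K(X)=\lambda_1/2$ and
$|X|^2=4\tr\op X^2$. Hence $X\mapsto3\op X$ is an isometry.

The elements of $\W^+$ that are diagonal in this basis are those fixed by the
diagonal matrices in $SO(4)$. So $X\ast X$ is diagonal too, with eigenvalues
$\mu_1,\mu_2,\mu_3$, say. The only $X_{1i2j}$ that can be nonzero are
$X_{1221}=\lambda_1/2$, $X_{1324}=\lambda_2/2$, and $X_{1423}=-\lambda_3/2$, while
$\sum_{i,j}X_{1i1j}X_{2i2j}=\lambda_2\lambda_3/2$. By \eqref{square} and
$2\lambda_2\lambda_3=2\lambda_1^2-\tr\op X^2$,
\[
\mu_1=2K(X\ast X)=\tfrac12\tr\op X^2+3\lambda_2\lambda_3=3\lambda_1^2-\tr\op X^2 .
\]
Permuting $e_2,e_3,e_4$ cyclically gives the same formula for $\mu_2$ and $\mu_3$.
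Thus $\op{X\ast X}=3\op X\times\op X$, and (1) follows by polarization.

If $X\ast X=0$, the three $\lambda_b$ have the same absolute value and sum to
zero, so $X=0$. An ideal of $\W^+$ is an ideal of $\W$, so it is
$SO(4)$-invariant by Lemma \ref{ideallemma}. Fix a basis $\omega_1,\omega_2,\omega_3$
as above. A nonzero ideal contains some $\diag(\lambda_1,\lambda_2,\lambda_3)$ with
$\lambda_1\neq0$, and its conjugate $\diag(\lambda_1,\lambda_3,\lambda_2)$. Adding
these shows that it contains $\diag(2,-1,-1)$. The orthogonal complement in $\W^+$
of an ideal is again an ideal, and the two cannot both contain this element. So
one of them is zero, which proves (3).
\end{proof}

\end{document}
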